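\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\x}{\mathbf x}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Zero-one laws for real denominators and \\ linear flows on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Gallagher's simultaneous and multiplicative theorems for real denominators, with no monotonicity assumption. For linear flows on tori of dimension at least two we find a necessary and sufficient condition, valid for a completely arbitrary function $\psi$, for almost every orbit of the origin to return within $\psi(\lambda)$ of it at arbitrarily large times $\lambda$. We show that the first conjecture of Beresnevich, Haynes and Velani holds along every separated sequence of real numbers. If each coordinate has its own sequence, it holds in dimension three and above and fails in dimension two. The main tool is a `radial fibering principle', which uses one coordinate to convert real denominators into random integers.
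\end{abstract}

\textit{Keywords}: Zero-one laws, multiplicative Diophantine approximation, real dilations, shrinking targets

\textit{Subject classification}: 11J83, 11K60, 11J13

\section{Introduction}

Let $\|t\|$ be the distance from $t\in\R$ to the nearest integer. Given an approximating function $\psi:\N\to[0,\frac12)$, simultaneous and multiplicative approximation ask for which $\x=(x_1,\dots,x_n)\in\R^n$ the inequalities
\begin{equation}\label{classical}
\max_{1\le i\le n}\|qx_i\|<\psi(q)\qquad\text{and}\qquad\prod_{i=1}^n\|qx_i\|<\psi(q)
\end{equation}
respectively have infinitely many (i.m.) solutions $q\in\N$. We call a subset of $\R^n$ \emph{full} if its complement is Lebesgue null.

Let $n\ge2$. Gallagher \cite{G65} proved that the first inequality defines a full set whenever $\sum\psi(q)^n$ diverges. He had earlier treated the second for monotonic $\psi$ \cite{G62}. Beresnevich, Haynes and Velani \cite[Conjecture~1]{BHV} conjectured that, for arbitrary $\psi$, it defines a full set whenever
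\begin{equation}\label{series}
\sum_{q=1}^\infty\psi(q)\big(\log\psi(q)^{-1}\big)^{n-1}
\end{equation}
diverges. Terms with $\psi(q)=0$ are taken to be zero.

The point $q\x$ modulo one is the position at time $q$ of the linear flow on the torus with velocity $\x$. It is therefore natural to ask whether these laws depend on the times being integers. For any function $\psi:[1,\infty)\to[0,\frac12]$, measurable or not, let
$$
\cF_n(\psi):=\Big\{\x\in\R^n:\max_{1\le i\le n}\|\lambda x_i\|<\psi(\lambda)\text{ for arbitrarily large }\lambda\in\R\Big\}.
$$
In the multiplicative problem, continuous time would allow a factor to vanish, so some spacing is called for. We say that a sequence $\Lambda=(\lambda_q)$ of positive reals is \emph{separated} if $\inf_{q\ne r}|\lambda_q-\lambda_r|>0$. It need not be increasing. For $\psi:\N\to[0,\frac12)$ let
$$
\cS_n^\times(\Lambda,\psi):=\Big\{\x\in\R^n:\prod_{i=1}^n\|\lambda_qx_i\|<\psi(q)\text{ for i.m. }q\in\N\Big\}.
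$$
We determine the measure of both sets for every $n\ge2$.

\subsection{Where things stand: arithmetic versus spacing}

For integer denominators the theory is now essentially complete. When $n=1$, Duffin and Schaeffer \cite{DS} showed that divergence of $\sum\psi(q)$ is not sufficient, and their corrected conjecture was proved by Koukoulopoulos and Maynard \cite{KM}. Fr\"uhwirth and Hauke \cite{FH} used that theorem to prove the coprime multiplicative conjecture of \cite{BHV}. The conjecture concerning \eqref{series} was recently proved by Hauke-Treuer and Ram\'irez \cite{HR}, and extended to a fixed inhomogeneous shift by Tan and Zhou \cite{TZ}.

These proofs are arithmetic. The overlap between the sets attached to $q$ and $r$ is expressed through $\gcd(q,r)$, and it is controlled by imposing coprimality conditions and estimating sums of greatest common divisors. Real denominators have no such structure. They have been studied by Fourier methods, which lead to counting solutions of $|k\lambda_q-l\lambda_r|<1$; see \cite[Chapter~3]{Har} and, for the related pair correlation problem, \cite{RT,AEM}. To our knowledge, the criterion \eqref{series} has not been established for general real sequences, and no criterion was known for $\cF_n(\psi)$ with general $\psi$.

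\subsection{Statement of results}

The behaviour of $\cF_n(\psi)$ is governed by the least $1$-Lipschitz function lying above $\psi$, namely
$$
\psi^*(t):=\sup_{\lambda\ge1}\big(\psi(\lambda)-|t-\lambda|\big)\qquad(t\ge1).
$$

\begin{theorem}\label{flow}
Let $n\ge2$ and let $\psi:[1,\infty)\to[0,\frac12]$ be any function. Then $\cF_n(\psi)$ is null or full according as
$$
\int_1^\infty\psi^*(t)^{n-1}\,dt
$$
converges or diverges.
\end{theorem}

\noindent{\em Remark 1.\ } If $\psi$ is supported on $\N$, the integral is comparable to $\sum\psi(q)^n$ and we recover the criterion of \cite{G65}. If $\psi$ is decreasing, we recover Khintchine's criterion in dimension $n-1$. Intermediate cases are given in \S\ref{app1}.

\medskip

Our second theorem shows that the conjecture of \cite{BHV} requires nothing of the denominators beyond their spacing.

\begin{theorem}\label{mult}
Let $n\ge2$, let $\Lambda$ be a separated sequence and let $\psi:\N\to[0,\frac12)$. Then $\cS_n^\times(\Lambda,\psi)$ is null or full according as \eqref{series} converges or diverges.
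\end{theorem}

\noindent{\em Remark 2.\ } The case $\lambda_q=q$ is the main theorem of \cite{HR}. Our proof of it uses neither bounds for GCD sums nor a prior zero-one law.

\medskip

One can go further and give each coordinate its own denominators. The answer then depends on the dimension.

\begin{theorem}\label{indep}
{\rm(i)} Let $n\ge3$. For $1\le i\le n$ let $(\lambda_{q,i})_{q\in\N}$ be a separated sequence and $(\gamma_{q,i})_{q\in\N}$ any real sequence. Let $\psi:\N\to[0,\frac12)$. Then the set of $\x\in\R^n$ such that
$$
\prod_{i=1}^n\|\lambda_{q,i}x_i-\gamma_{q,i}\|<\psi(q)\quad\text{for i.m. }q\in\N
$$
is null or full according as \eqref{series} converges or diverges.

{\rm(ii)} This is false for $n=2$, even if all $\gamma_{q,i}$ vanish and each of the two sequences consists of distinct positive integers.
\end{theorem}

\noindent{\em Remark 3.\ } Part (i) contains the case $n\ge3$ of \cite[Theorem~1.1]{TZ}. Part (ii) is a Duffin--Schaeffer phenomenon in the plane. It shows that a proof of Theorem~\ref{mult} for $n=2$ must use the fact that both coordinates are dilated by the same number. The principle of \S\ref{radial} does exactly this.

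\medskip

\noindent{\em Remark 4.\ } We do not obtain a criterion for real denominators when $n=1$. All our results are metric, and they do not decide any case of Littlewood's conjecture for a prescribed pair.

\medskip

We write $a\ll b$ if $a\le cb$ for a constant $c$, which may always depend on $n$, and $a\asymp b$ if $a\ll b\ll a$. Lebesgue measure is denoted by $|\cdot|$.

\section{Radial Fibering Principle}\label{radial}

Fix $x_1$. If $\lambda x_1$ is close to an integer $q$, then $\lambda x_i$ is close to $q(x_i/x_1)$. Thus the fiber over $x_1$ carries a problem with integer denominators. These integers vary with $x_1$, and for most of them $\varphi(q)/q$ is bounded below, where $\varphi$ is Euler's function. The following classical results therefore suffice on the fiber.

\medskip

\noindent\textbf{Theorem DSG.} \emph{Let $d\ge1$ and let $\Psi:\N\to[0,\frac12]$ satisfy $\sum\Psi(q)^d=\infty$. Suppose that $\varphi(q)/q$ is bounded below by a positive constant on the support of $\Psi$. Then for almost every $\boldsymbol\alpha\in\R^d$ we have $\max_i\|q\alpha_i\|<\Psi(q)$ for i.m. $q$.}

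\medskip

\noindent For $d=1$ this is a case of the Duffin--Schaeffer theorem \cite{DS}, and for $d\ge2$ it is a case of Gallagher's theorem \cite{G65}. The idea of applying a lower-dimensional law on fibers is that of \cite{BHV} and \cite{FH}. In those papers the denominators on the fiber are the original ones.

Let $\nu$ be the probability measure on $\R$ with density $(\sin\pi x/\pi x)^2$. It has the same null sets as Lebesgue measure, and its Fourier transform is $\widehat\nu(\xi)=\max\{0,1-|\xi|\}$. Weights of this kind are standard in the study of real dilations; compare \cite{RT,AEM}. Expectations and variances refer to $\nu$ or to its power $\nu^n$. For $K\in\N$ let
$$
F_K(t):=\Big(\frac{\sin\pi Kt}{K\sin\pi t}\Big)^2=\sum_{|k|<K}\frac1K\Big(1-\frac{|k|}K\Big)e^{2\pi ikt}.
$$
Then $0\le F_K(t)\le\min\{1,(2K\|t\|)^{-2}\}$. For $\lambda,\lambda'\ge1$ put
$$
\rho_{K,K'}(\lambda,\lambda'):=\frac2{KK'}\,\#\big\{(k,l)\in\N^2:\ k<K,\ l<K',\ |k\lambda-l\lambda'|<1\big\}.
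$$
On expanding $F_K$ and using the formula for $\widehat\nu$, we find that for all real $\gamma,\gamma'$
\begin{gather}
\E\,F_K(\lambda x-\gamma)=1/K,\label{mean}\\
\big|\Cov\big(F_K(\lambda x-\gamma),F_{K'}(\lambda'x-\gamma')\big)\big|\le\rho_{K,K'}(\lambda,\lambda').\label{cov}
\end{gather}

\begin{theorem}\label{principle}
Let $n\ge2$. Let $T$ be a countable set of triples $\tau=(\lambda,K,\delta)$, where $\lambda\ge1$, $K\in\N$, and $\delta$ is an integer power of $2$ with $1/K\le\delta\le1$. Put $Y_\tau(x):=\delta^{n-1}F_K(\lambda x)$ for $x\in\R$. Assume the following.
\begin{enumerate}
\item[{\rm(a)}] For every $B\ge1$, the number of $\tau\in T$ with a given value of $\delta$ and with $|\lambda-t|\le B/K$ is bounded uniformly in $\delta$ and $t\in\R$.
\item[{\rm(b)}] For every $B\ge1$, the sum of $\E Y_\tau$ over those $\tau$ with $\lambda\le B$ is finite.
\item[{\rm(c)}] There are finite sets $T_J\subset T$ such that the sums $S_J:=\sum_{\tau\in T_J}Y_\tau$ satisfy $\E S_J\to\infty$ and $\Var S_J=o((\E S_J)^2)$.
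\end{enumerate}
Then for every $\varepsilon>0$ there is a constant $C$, depending only on $\varepsilon$ and $n$, such that the set of $\x\in\R^n$ for which
\begin{equation}\label{concl}
\|\lambda x_1\|\le C/K\qquad\text{and}\qquad\|\lambda x_i\|\le C\delta\quad(2\le i\le n)
\end{equation}
hold for triples $\tau\in T$ with arbitrarily large $\lambda$ has $\nu^n$-measure at least $1-\varepsilon$.
\end{theorem}

\subsection{Proof of Theorem~\ref{principle}}

We begin with a form of the divergence Borel--Cantelli lemma that allows a small part of each term to be discarded.

\begin{lemma}\label{BC}
Let $S_J\ge S'_J\ge0$ be random variables, and let $S'\in[0,\infty]$ be a random variable with $S'\ge S_J'$ for all $J$. Suppose that $M_J:=\E S_J\to\infty$, that $\Var S_J=o(M_J^2)$, and that $\E(S_J-S_J')\le\eta M_J$ for all large $J$. Then $S'=\infty$ with probability at least $1-2\eta$.
\end{lemma}

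\noindent{\em Proof.} By Chebyshev's inequality, $S_J\ge3M_J/4$ with probability $1-o(1)$. By Markov's inequality, $S_J-S'_J\le M_J/2$ with probability at least $1-2\eta$. Hence $S'\ge M_J/4$ with probability at least $1-2\eta-o(1)$. Let $J\to\infty$. \hfill$\square$

\medskip

For $C_0\ge1$ let $G(\lambda,K)$ be the set of $x\in\R$ such that the integer $q$ nearest to $\lambda|x|$ satisfies
$$
q\ge1,\qquad\big|\lambda|x|-q\big|\le C_0/K,\qquad\varphi(q)\ge q/C_0.
$$

\begin{lemma}\label{tail}
With absolute implied constants,
\begin{align}
\int_{\|\lambda x-\gamma\|>C_0/K}F_K(\lambda x-\gamma)\,d\nu(x)&\ll\frac1{C_0K}\qquad(\lambda\ge1,\ \gamma\in\R),\label{tail1}\\
\int_{x\notin G(\lambda,K)}F_K(\lambda x)\,d\nu(x)&\ll\frac1{C_0K}\qquad(\lambda\ge C_0).\label{tail2}
\end{align}
\end{lemma}

\noindent{\em Proof.} We may take $0\le\gamma<1$. On the cell $|\lambda x-\gamma-q|\le\frac12$, where $q\in\Z$, the density of $\nu$ is $\ll w_q:=(1+q^2/\lambda^2)^{-1}$. We have $\sum_qw_q\ll\lambda$ and
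$$
\int_{C_0/K<|t|\le1/2}F_K(t)\,dt\le\frac1{2C_0K}.
$$
Changing variables in each cell gives \eqref{tail1}.

Now take $\gamma=0$. The whole cell with index $q$ contributes $\ll w_q/(K\lambda)$. For $q=0$ this is acceptable, since $\lambda\ge C_0$. The standard estimate $\sum_{q\le Q}q/\varphi(q)\ll Q$ gives $\sum_{q\ge1}w_q\,q/\varphi(q)\ll\lambda$. So the sum of $w_q$ over the $q\ge1$ with $\varphi(q)<q/C_0$ is $\ll\lambda/C_0$. Negative $q$ are symmetric. Together with \eqref{tail1}, this proves \eqref{tail2}. \hfill$\square$

\medskip

We now prove the theorem. Let $Y'_\tau$ be $Y_\tau$ multiplied by the indicator function of $G(\lambda,K)$, and let $S'_J:=\sum_{\tau\in T_J}Y'_\tau$. By \eqref{mean} and \eqref{tail2} we can choose $C_0=C_0(\varepsilon)$ so that $\E(Y_\tau-Y'_\tau)\le\frac\varepsilon8\E Y_\tau$ whenever $\lambda\ge C_0$. By (b), the remaining triples contribute a bounded amount. Hence $\E(S_J-S_J')\le\frac\varepsilon4\E S_J$ for large $J$. By Lemma~\ref{BC}, the set
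$$
X:=\Big\{x_1\ne0:\sum_{\tau\in T}Y'_\tau(x_1)=\infty\Big\}
$$
has $\nu(X)\ge1-\varepsilon/2$.

Fix $x_1\in X$. For $q\in\N$ let $T(q)$ be the set of $\tau$ such that $x_1\in G(\lambda,K)$ and $q$ is the integer nearest to $\lambda|x_1|$. Let $\Psi(q)$ be the largest $\delta$ occurring in $T(q)$, or $0$ if $T(q)$ is empty. Every $\tau\in T(q)$ satisfies
$$
\Big|\lambda-\frac q{|x_1|}\Big|\le\frac{C_0}{|x_1|K}.
$$
By (a), each value of $\delta$ occurs a bounded number of times in $T(q)$, uniformly in $q$. Summing a geometric series gives
$$
\sum_{\tau\in T(q)}Y'_\tau(x_1)\ll_{x_1,C_0,T}\Psi(q)^{n-1}.
$$
Therefore $\sum\Psi(q)^{n-1}=\infty$, and $\varphi(q)\ge q/C_0$ on the support of $\Psi$.

Apply Theorem DSG to $\Psi/2$ with $d=n-1$. For almost every $(x_2,\dots,x_n)$, the numbers $\alpha_i:=x_i/|x_1|$ satisfy $\max_{i\ge2}\|q\alpha_i\|<\Psi(q)$ for infinitely many $q$. For such a $q$ choose $\tau\in T(q)$ with $\delta=\Psi(q)$. Then $\|\lambda x_1\|\le C_0/K$ and, since $1/K\le\delta$,
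$$
\|\lambda x_i\|\le\|q\alpha_i\|+|\alpha_i|\,\big|\lambda|x_1|-q\big|\le(1+C_0|\alpha_i|)\,\delta\qquad(i\ge2).
$$
Moreover $\lambda\to\infty$ with $q$.

Finally choose $B=B(\varepsilon,n)\ge1$ so that $\max_i|x_i|\le B|x_1|$ outside a set of $\nu^n$-measure at most $\varepsilon/2$, and put $C:=1+C_0B$. The set in the statement is Borel, and by Fubini's theorem its measure is at least $1-\varepsilon$. \hfill$\square$

\section{Proof of Theorem~\ref{flow}}

We first replace the integral by a sum. For $j\ge1$ let $\mathcal I_j(\psi)$ be the set of intervals $[k2^{-j},(k+1)2^{-j})$, $k\in\Z$, that contain a point $\lambda$ with $\psi(\lambda)>2^{-j}$. Let $N_j(\psi)\le\infty$ be their number. We claim that
\begin{equation}\label{discrete}
\int_1^\infty\psi^*(t)^{n-1}dt\ \asymp\ \sum_{j\ge1}2^{-jn}N_j(\psi).
\end{equation}
If $I\in\mathcal I_j(\psi)$, then $\psi^*>2^{-j-1}$ on at least half of $I$. Hence $2^{-j}N_j\le2|\{\psi^*>2^{-j-1}\}|$. Multiplying by $2^{-j(n-1)}$ and summing, we see that the sum is $\ll$ the integral.

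Conversely, let $\psi^*(t)>0$. Choose $\lambda$ with $\psi(\lambda)-|t-\lambda|>\psi^*(t)/2$, and then $j$ with $2^{-j}<\psi(\lambda)\le2^{1-j}$. Then $\psi^*(t)\le2^{2-j}$, and $t$ lies within $2^{1-j}$ of an interval of $\mathcal I_j(\psi)$. The set of $t$ with the latter property has measure at most $5\cdot2^{-j}N_j$. This proves \eqref{discrete}.

\medskip

\noindent{\em Convergence.} Fix $B\ge1$. For $I\in\mathcal I_j(\psi)$ with left endpoint $t_I\ge1$, let $E_I$ be the set of $\x\in[-B,B]^n$ with $\max_i\|t_Ix_i\|\le(B+2)2^{-j}$. Then $|E_I|\ll_B2^{-jn}$. Suppose that $\x\in[-B,B]^n$ satisfies $\max_i\|\lambda x_i\|<\psi(\lambda)$, where $2^{-j}<\psi(\lambda)\le2^{1-j}$. Then $\x\in E_I$ for the interval $I\in\mathcal I_j(\psi)$ containing $\lambda$. So each point of $\cF_n(\psi)\cap[-B,B]^n$ lies in infinitely many $E_I$, and the Borel--Cantelli lemma applies.

\medskip

\noindent{\em Divergence.} Fix $\varepsilon>0$ and let $C$ be given by Theorem~\ref{principle}. We may assume that $C=2^c$ with $c\in\N$. Since $N_{j+c}(\psi/C)\ge N_j(\psi)$, the sum in \eqref{discrete} also diverges for $\psi/C$. From each $I\in\mathcal I_j(\psi/C)$ select one point $\lambda$ with $\psi(\lambda)>C2^{-j}$. Call the resulting set $\Lambda_j$, and put
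$$
T:=\{(\lambda,2^j,2^{-j}):j\ge1,\ \lambda\in\Lambda_j\}.
$$
An interval of length $\ell$ contains at most $2^j\ell+2$ points of $\Lambda_j$. This gives (a). Since $\E Y_\tau=2^{-jn}$ and $n\ge2$, it also gives (b).

To verify (c), take finite sets $A_j\subset\Lambda_j$, all but finitely many of them empty. Put
$$
Z_j:=2^{-j(n-1)}\sum_{\lambda\in A_j}F_{2^j}(\lambda x),\qquad m_j:=\E Z_j=2^{-jn}\#A_j.
$$
Let $j\le j'$, and write $K=2^j$, $K'=2^{j'}$, $N=\#A_j$ and $N'=\#A_{j'}$. Fix $k<K$ and $l<K'$. For given $\lambda$, the inequality $|k\lambda-l\lambda'|<1$ confines $\lambda'$ to an interval of length $2/l$, which contains at most $4K'/l$ points of $A_{j'}$. The same holds with the roles reversed. So the number of pairs $(\lambda,\lambda')\in A_j\times A_{j'}$ satisfying this inequality is at most
$$
4\min\Big\{\frac{NK'}l,\frac{N'K}k\Big\}\le4\Big(\frac{NK'}l\Big)^{2/3}\Big(\frac{N'K}k\Big)^{1/3}.
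$$
The sum of this over $k$ and $l$ is $\ll N^{2/3}N'^{1/3}KK'$. By \eqref{cov},
\begin{align*}
|\Cov(Z_j,Z_{j'})|&\ll(KK')^{1-n}N^{2/3}N'^{1/3}=m_j^{2/3}m_{j'}^{1/3}K^{1-n/3}K'^{\,1-2n/3}\\
&\le(m_j+m_{j'})\,2^{-(j'-j)/3},
\end{align*}
where the last step uses $n\ge2$. Hence $\Var\big(\sum_jZ_j\big)\ll\sum_jm_j$. Since $\sum_jm_j$ can be made arbitrarily large, (c) holds.

For $\tau\in T$, the inequalities \eqref{concl} give $\max_i\|\lambda x_i\|\le C2^{-j}<\psi(\lambda)$. Thus $\cF_n(\psi)$ contains a Borel set of $\nu^n$-measure at least $1-\varepsilon$. As $\varepsilon$ is arbitrary, it is full. \hfill$\square$

\subsection{An application to fractal sets of times}\label{app1}

Let $0\le s\le1$, and let $E\subset[0,1)$ meet $\asymp2^{js}$ dyadic intervals of length $2^{-j}$ for every $j$. Let $\psi_0:\N\to[0,\frac12]$ be arbitrary. Put $\psi(q+e):=\psi_0(q)$ for $q\in\N$ and $e\in E$, and $\psi:=0$ elsewhere. Then $N_j(\psi)\asymp2^{js}\,\#\{q:\psi_0(q)>2^{-j}\}$. By \eqref{discrete} and Theorem~\ref{flow},
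$$
\cF_n(\psi)\text{ is full}\quad\Longleftrightarrow\quad\sum_{q=1}^\infty\psi_0(q)^{n-s}=\infty.
$$
For $n=2$ and $E=[0,1)$ this is Khintchine's one-dimensional series, and yet there is no counterexample of Duffin--Schaeffer type.

\section{Proof of Theorem~\ref{indep}}\label{secindep}

The preliminary steps below are valid for all $n\ge2$ and will be used again in \S\ref{secmult}. After rescaling each coordinate, we may assume that distinct terms of each sequence differ by at least $1$. We call such sets \emph{$1$-separated}.

For all but finitely many $q$, every $\lambda_{q,i}$ is at least $1$. For these $q$, the set of $\x\in[-B,B]^n$ with $\prod_i\|\lambda_{q,i}x_i-\gamma_{q,i}\|<\psi(q)$ has measure $\ll_B\psi(q)(\log\psi(q)^{-1})^{n-1}$. The convergence parts of Theorems~\ref{mult} and~\ref{indep} therefore follow from the Borel--Cantelli lemma. From now on \eqref{series} diverges.

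\begin{lemma}\label{prep}
Let $R\ge1$. For every sufficiently large $j_0$ there are disjoint sets $Q_j\subset\N$, $j\ge j_0$, such that
$$
\#Q_j\le2^j,\qquad\sum_{j\ge j_0}2^{-j}j^{n-1}\#Q_j=\infty,
$$
and such that $\psi(q)>R2^{-j}$ and $\lambda_{q,i}\ge2^{0.99j}$ for all $q\in Q_j$ and all $i$.
\end{lemma}

\noindent{\em Proof.} If $\psi\ge c>0$ on an infinite set, choose disjoint subsets $Q_j$ of that set with $\#Q_j=2^j$. Otherwise $\psi\to0$. In that case the sets $Q_j:=\{q:R2^{-j}<\psi(q)\le R2^{1-j}\}$ are finite and the displayed series diverges. Wherever $\#Q_j>2^j$, keep only $2^j$ elements. The series still diverges, because each truncated set contributes at least $1$.

In either case, now delete from $Q_j$ those $q$ with $\lambda_{q,i}<2^{0.99j}$ for some $i$. There are $\ll2^{0.99j}$ of them, so the series changes by a finite amount. \hfill$\square$

\medskip

The next lemma takes the place of the usual overlap estimate in terms of greatest common divisors.

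\begin{lemma}\label{moments}
Let $K,K'\in\N$ and $\lambda\ge2K$. Let $A\subset[2K',\infty)$ be $1$-separated. For an integer $p\ge1$,
$$
\sum_{\lambda'\in A}\rho_{K,K'}(\lambda,\lambda')^p\ll_p
\begin{cases}
1&\text{if }p=1,\\
(KK')^{-1}\log(2KK')&\text{if }p=2,\\
(KK')^{-p/2}\min\{K/K',K'/K\}^{(p-2)/2}&\text{if }p\ge3.
\end{cases}
$$
\end{lemma}

\noindent{\em Proof.} Let $(k,l)$ and $(\tilde k,\tilde l)$ be counted by $\rho=\rho_{K,K'}(\lambda,\lambda')$. If $K\le K'$, then
$$
\lambda'|k\tilde l-\tilde kl|=|\tilde k(k\lambda-l\lambda')-k(\tilde k\lambda-\tilde l\lambda')|<2K\le\lambda',
$$
so $k\tilde l=\tilde kl$. If $K'\le K$, we reach the same conclusion by eliminating $\lambda'$ instead. Hence, if $\rho>0$, all pairs counted are multiples of one coprime pair $(k_0,l_0)$, which is itself counted. It follows that
$$
\rho\le2\min\Big\{\frac1{k_0K'},\frac1{l_0K}\Big\}.
$$
Each $(k_0,l_0)$ arises from at most two $\lambda'\in A$. Thus for $t>0$
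$$
\#\{\lambda'\in A:\rho>t\}\le\min\Big\{2KK',\frac8{t^2KK'}\Big\},
$$
and this number is zero for $t\ge2/\max\{K,K'\}$. Multiply by $pt^{p-1}$ and integrate. \hfill$\square$

\subsection{Dimension three and above}

Fix $\varepsilon>0$. Let $C_0=C_0(\varepsilon,n)$ be large, and apply Lemma~\ref{prep} with $R=C_0^n$. As in \cite{HR}, we use only a part of the hyperbolic region that stays away from the ends of its arms. Let
$$
\mathcal A_j:=\Big\{\mathbf a\in\Z^n:a_1+\dots+a_n=j,\ \ \frac j{2n}\le a_i\le\frac{2j}5\Big\}.
$$
Since $n\ge3$, we have $\#\mathcal A_j\asymp j^{n-1}$ for $j\ge j_0$. For $\mathbf a\in\mathcal A_j$ write $K_i=2^{a_i}$ and
$$
Z_{\mathbf a}(\x):=\sum_{q\in Q_j}\prod_{i=1}^nF_{K_i}(\lambda_{q,i}x_i-\gamma_{q,i}),\qquad m_{\mathbf a}:=\E Z_{\mathbf a}=2^{-j}\#Q_j.
$$
Let $S_J$ be the sum of $Z_{\mathbf a}$ over $\mathbf a\in\mathcal A_j$ and $j_0\le j\le J$. Then $M_J:=\E S_J\to\infty$. We claim that
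\begin{equation}\label{var3}
\Var S_J\ll M_J+1.
\end{equation}

Write $Z_{\mathbf a}-m_{\mathbf a}=\sum_IZ_{\mathbf a}^I$, where $I$ runs over the non-empty subsets of $\{1,\dots,n\}$ and
$$
Z^I_{\mathbf a}:=\prod_{i\notin I}K_i^{-1}\sum_{q\in Q_j}\prod_{i\in I}\big(F_{K_i}(\lambda_{q,i}x_i-\gamma_{q,i})-K_i^{-1}\big).
$$
Lemma~\ref{moments} applies in every coordinate, since $\lambda_{q,i}\ge2^{0.99j}\ge2K_i$.

Suppose first that $p:=\#I<n$. By \eqref{cov} and H\"older's inequality,
$$
\E(Z^I_{\mathbf a})^2\le\prod_{i\notin I}K_i^{-2}\sum_{q\in Q_j}\prod_{i\in I}\Big(\sum_{r\in Q_j}\rho_{K_i,K_i}(\lambda_{q,i},\lambda_{r,i})^p\Big)^{1/p}.
$$
Recall that $\#Q_j\le2^j=K_1\cdots K_n$. If $I=\{i\}$, the right-hand side is $\ll2^{-j}K_i^2\le2^{-j/5}$. If $2\le p<n$, it is $\ll j\prod_{i\notin I}K_i^{-1}\le j2^{-j/(2n)}$. By the triangle inequality, the terms with $\#I<n$, summed over all $j\le J$ and $\mathbf a\in\mathcal A_j$, have $L^2$ norm $O(1)$.

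Now let $I=\{1,\dots,n\}$, $\mathbf a\in\mathcal A_j$ and $\mathbf a'\in\mathcal A_{j'}$. Write $|\mathbf a-\mathbf a'|:=\sum_i|a_i-a'_i|$. Note that $(n-2)/(2n)\ge1/6$. For each $q\in Q_j$, H\"older's inequality and Lemma~\ref{moments} with $p=n$ give
$$
\sum_{r\in Q_{j'}}\prod_{i=1}^n\rho_{K_i,K'_i}(\lambda_{q,i},\lambda_{r,i})\ll2^{-(j+j')/2}\,2^{-|\mathbf a-\mathbf a'|/6}.
$$
The same holds with $q$ and $r$ interchanged. Since $\min\{\#Q_j,\#Q_{j'}\}\le(\#Q_j\,\#Q_{j'})^{1/2}$, we obtain
$$
\big|\E\,Z^I_{\mathbf a}Z^I_{\mathbf a'}\big|\ll(m_{\mathbf a}m_{\mathbf a'})^{1/2}\,2^{-|\mathbf a-\mathbf a'|/6}\le(m_{\mathbf a}+m_{\mathbf a'})\,2^{-|\mathbf a-\mathbf a'|/6}.
$$
The sum of this over $\mathbf a$ and $\mathbf a'$ is $\ll M_J$. This proves \eqref{var3}.

Form $S'_J$ from $S_J$ by restricting each product to the set where
\begin{equation}\label{box}
\|\lambda_{q,i}x_i-\gamma_{q,i}\|\le C_0/K_i\qquad(1\le i\le n).
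\end{equation}
By \eqref{mean} and \eqref{tail1}, $\E(S_J-S'_J)\le\varepsilon M_J$ if $C_0$ was chosen large enough in terms of $\varepsilon$ and $n$. By Lemma~\ref{BC}, $S'_J\to\infty$ on a set of $\nu^n$-measure at least $1-2\varepsilon$. Each $q$ occurs in only finitely many terms, so on this set \eqref{box} holds for infinitely many $q$, each with some $\mathbf a$. Finally, \eqref{box} implies
$$
\prod_{i=1}^n\|\lambda_{q,i}x_i-\gamma_{q,i}\|\le C_0^n2^{-j}<\psi(q).
$$
Letting $\varepsilon\to0$ proves part (i). \hfill$\square$

\subsection{A counterexample in dimension two}

As in \cite{DS}, we arrange for many denominators to share the same rational points. Let $M\ge3$ be square-free, let $d(M)$ be its number of divisors, and let $0<\eta\le1/M$. For $L\in\N$, define a \emph{block} to consist of the $d(M)$ pairs of denominators
$$
(La,Lb)\qquad(a,b\in\N,\ ab=M),
$$
each with $\psi$-value $\eta$. The block contributes $\sigma:=d(M)\,\eta\log\eta^{-1}$ to \eqref{series}.

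Let $U$ be the set of $(x,y)\in\R^2/\Z^2$ with $\|Lax\|\,\|Lby\|<\eta$ for some pair in the block. Multiplication by $L$ preserves Haar measure, so we may take $L=1$ when estimating $|U|$. Every point of $U$ then has the form
$$
\Big(\frac ra,\frac sb\Big)+(u,v),\qquad r,s\in\Z,\quad ab=M,\quad|u|,|v|\le1,\quad|uv|<\frac\eta M.
$$
The admissible $(u,v)$ form a set of area $4\frac\eta M(1+\log\frac M\eta)\le12\frac\eta M\log\eta^{-1}$.

The centre $(r/a,s/b)$ lies in $(\frac1M\Z/\Z)^2\cong\prod_{p\mid M}(\Z/p\Z)^2$. For each prime $p\mid M$, at least one coordinate of its $p$-component is zero, because $p$ divides only one of $a$ and $b$. So there are at most $\prod_{p\mid M}(2p-1)$ centres, and
$$
|U|\le12\,\sigma\prod_{p\mid M}\Big(1-\frac1{2p}\Big).
$$

Since $\sum1/p$ diverges, for each $h\in\N$ we can choose $M$ so that $|U|\le2^{-h}\sigma$, and then $\eta$ so that $\sigma\le1$. Take enough blocks with these parameters for their total contribution to \eqref{series} to lie in $[1,2]$. Do this for $h=1,2,\dots$ in turn, always choosing $L$ larger than every denominator used so far.

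List all the pairs as $(\lambda_{q,1},\lambda_{q,2})$, $q\in\N$. Each coordinate runs through distinct positive integers, and \eqref{series} diverges. On the other hand, the measures of the sets $U$ sum to at most $\sum_h2^{1-h}$. By the Borel--Cantelli lemma, almost every point lies in only finitely many of them. This proves part (ii). \hfill$\square$

\section{Proof of Theorem~\ref{mult}}\label{secmult}

In view of \S\ref{secindep}, only the divergence case with $n=2$ remains, and we may assume that $\Lambda$ is $1$-separated. We shall apply Theorem~\ref{principle}. For condition (c), the case $p=1$ of Lemma~\ref{moments} falls just short. We improve on it by showing that most pairs are uncorrelated.

\begin{lemma}\label{graph}
Let $A\subset[X,\infty)$, where $X\ge1$, be a $1$-separated set with $N$ elements, and let $K\in\N$. Let $e$ be the number of $(\lambda,\lambda')\in A^2$ with $\rho_{K,K}(\lambda,\lambda')>0$. Then for every $\theta>0$
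$$
e^2\ll_\theta K^\theta N^2\Big(\frac{NK^3}X+NK+K^3\Big).
$$
\end{lemma}

\noindent{\em Proof.} By the Cauchy--Schwarz inequality, $e^2\le NW$, where $W$ is the number of $(\lambda,\lambda',\lambda'')\in A^3$ such that
$$
|k\lambda-l\lambda'|<1\qquad\text{and}\qquad|\tilde k\lambda-\tilde l\lambda''|<1
$$
for some positive integers $k,l,\tilde k,\tilde l<K$. On eliminating $\lambda$, we see that $u=\tilde kl$ and $v=k\tilde l$ satisfy
\begin{equation}\label{uv}
1\le u,v<K^2,\qquad|u\lambda'-v\lambda''|<2K.
\end{equation}
Given $\lambda'$, $u$ and $v$, the divisor bound leaves $\ll_\theta K^\theta$ choices of $l\mid u$ and $k\mid v$. Each of these leaves at most two choices of $\lambda$. Hence
$$
W\ll_\theta K^\theta\sum_{\lambda',\lambda''\in A}r(\lambda',\lambda''),
$$
where $r(\lambda',\lambda'')$ is the number of integer solutions of \eqref{uv}.

Fix $\lambda'$. Suppose first that \eqref{uv} has two linearly independent solutions. The convex set $\{0\le u\le K^2,\ |u\lambda'-v\lambda''|<2K\}$ contains the origin and all the solutions, so it contains three non-collinear lattice points. Its area is at most $4K^3/X$. Pick's theorem, applied to the convex hull of its lattice points, gives $r\le8K^3/X+2$. Such $\lambda''$ contribute $\ll NK^3/X+N$ in total.

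Otherwise the solutions are $t(u_0,v_0)$, $1\le t\le r$, for some coprime pair $(u_0,v_0)$. If $r\ge t>2K$, then $u_0,v_0<K^2/t$ and $|u_0\lambda'-v_0\lambda''|<1$. For given $t$ this is possible for at most $2K^4/t^2$ values of $\lambda''$. So these $\lambda''$ contribute at most
$$
2KN+\sum_{t>2K}\frac{2K^4}{t^2}\ll NK+K^3.
$$
Summing over $\lambda'$ completes the proof. \hfill$\square$

\medskip

Fix $\varepsilon>0$, let $C$ be given by Theorem~\ref{principle} with $n=2$, and apply Lemma~\ref{prep} with $R=C^2$. Put
$$
T:=\big\{(\lambda_q,\,2^a,\,2^{a-j}):\ j\ge j_0,\ q\in Q_j,\ a\in\Z,\ 0.5j\le a\le0.51j\big\}.
$$
These triples satisfy $1/K\le\delta\le1$. Since the $Q_j$ are disjoint, a triple is determined by $\lambda$ and $\delta$, and each $\lambda$ occurs in finitely many triples. As $\Lambda$ is $1$-separated, (a) and (b) follow.

Let $T_J$ consist of the triples with $j\le J$. Then
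$$
S_J=\sum_{j\le J}\sum_aZ_{j,a},\qquad Z_{j,a}:=2^{a-j}\sum_{q\in Q_j}F_{2^a}(\lambda_qx),
$$
and $\E S_J\asymp\sum_{j\le J}j2^{-j}\#Q_j\to\infty$.

Fix $j$ and $a$, and write $K=2^a$ and $A=\{\lambda_q:q\in Q_j\}$. We have
$$
N=\#A\le2^j,\qquad K\le2^{0.51j},\qquad A\subset[X,\infty)\ \text{ with }X=2^{0.99j}.
$$
The bracket in Lemma~\ref{graph} is thus $\ll2^{1.54j}$. Taking $\theta$ small gives $e\ll2^{1.78j}$. By \eqref{cov}, the Cauchy--Schwarz inequality and Lemma~\ref{moments} with $p=2$,
\begin{align*}
\Var Z_{j,a}&\le K^22^{-2j}\Big(e\sum_{\lambda,\lambda'\in A}\rho_{K,K}(\lambda,\lambda')^2\Big)^{1/2}\\
&\ll K^22^{-2j}\big(2^{1.78j}\cdot2^jjK^{-2}\big)^{1/2}=j^{1/2}K2^{-0.61j}\le j^{1/2}2^{-0.1j}.
\end{align*}
The standard deviations of the $Z_{j,a}$ are therefore summable over all $j$ and $a$. Hence $\Var S_J\ll1$, and (c) holds.

For $\tau\in T$, the inequalities \eqref{concl} give
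$$
\|\lambda_qx_1\|\,\|\lambda_qx_2\|\le C^2\,2^{-a}\,2^{a-j}=R2^{-j}<\psi(q).
$$
By Theorem~\ref{principle}, $\nu^2(\cS^\times_2(\Lambda,\psi))\ge1-\varepsilon$. As $\varepsilon$ is arbitrary, this set is full. \hfill$\square$

\subsection{An application with $p$-adic weights}

Since $\psi$ is arbitrary, the $p$-adic weights of \cite[\S4.1]{BHV} can be combined with any real denominators. Let $n\ge2$, let $\Lambda$ be separated, and let $p_1,\dots,p_k$ be distinct primes, where $k\ge0$. Then for almost every $\x\in\R^n$
$$
\liminf_{q\to\infty}\ q(\log q)^{n+k}\,|q|_{p_1}\cdots|q|_{p_k}\,\|\lambda_qx_1\|\cdots\|\lambda_qx_n\|=0.
$$
To see this, fix $\varepsilon>0$, put $\psi(1):=0$, and for $q\ge2$ put
$$
\psi(q):=\min\Big\{\frac13,\ \frac{\varepsilon}{q(\log q)^{n+k}|q|_{p_1}\cdots|q|_{p_k}}\Big\}.
$$
Write $q=s\ell$, where $s$ is composed of the $p_i$ and $\ell$ is coprime to them. For large $\ell$ there are $\asymp(\log\ell)^k$ values $s\le\ell$, and each gives $\psi(q)\asymp\ell^{-1}(\log\ell)^{-n-k}$. Here the constants depend on $\varepsilon$ and the $p_i$. So \eqref{series} is $\gg\sum_\ell(\ell\log\ell)^{-1}=\infty$. Now apply Theorem~\ref{mult} along a sequence of values $\varepsilon\to0$.

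\end{document}
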